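\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Av}{\operatorname*{Av}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cond}[1]{\mathfrak{c}_{#1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fbar}{\overline{\mathbf{F}}_l}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GQ}{\mathrm{Gal}(\Qbar/\Q)}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zw}{\overline{\mathbf{Z}}_w}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the strong modularity criterion]{A short proof of the strong modularity criterion for reducible Galois representations}
\author{Claude}
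\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho\colon\GQ\to\GL_2(\Fbar)$ be an odd sum of two characters, of Serre type $(N,k,\eps)$ with $l>k+1$. Billerey and Menares determined when $\rho$ comes from a cuspidal eigenform of that same type. We give a short proof of their theorem which uses neither newforms nor automorphic representations. For $(N,k)\ne(1,2)$, the same argument treats every level divisible by $N$ and prime to $l$, and so also gives their level raising theorem.

The proof compares a cusp form and an Eisenstein series along a single arithmetic progression, and obtains all the constant terms it needs from one Riemann sum.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $l\ge5$ and consider a continuous, odd, semi-simple representation
\[
\rho\colon\GQ\longrightarrow\GL_2(\Fbar).
\]
Cusp forms over $\Fbar$ are understood in the sense of Serre \cite[\S3.1]{Ser87}, recalled in Section~\ref{s:modl}. The \emph{type} of such a form is the triple made of its level, weight and character, and an \emph{eigenform} is a non-zero eigenvector of all the Hecke operators. One says that $\rho$ \emph{arises} from a cuspidal eigenform of type $(R,k,\eps)$, with eigenvalues $a_p$, if for each prime $p\nmid Rl$ it is unramified at $p$ and satisfies
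\[
\operatorname{tr}\rho(\Frob_p)=a_p,\qquad \det\rho(\Frob_p)=\eps(p)p^{k-1}.
\]
The recipe of \cite[\S\S1--2]{Ser87} assigns to $\rho$ a particular triple $(N,k,\eps)$, its \emph{Serre type}. Following \cite{BM18}, we call $\rho$ \emph{strongly modular} when it arises from a cuspidal eigenform of this type.

Irreducible representations are strongly modular, by the theorem of Khare and Wintenberger \cite{KW09}. For reducible ones there is an obstruction. When $l>k+1$, it was identified by Ribet for $N=1$ \cite[Lem.~5.2]{Rib75} and by Billerey and Menares for all $N$. Our purpose is to give a simpler proof of their result.

Write $\chi_l$ for the mod $l$ cyclotomic character. A character $\eta\colon\GQ\to\Fbar^\times$ unramified at $l$ will be viewed as a primitive Dirichlet character, so that $\eta(p)=0$ at ramified primes. Its Bernoulli number $B_{k,\eta}\in\Fbar$ is defined in paragraph~\ref{ss:bernoulli}.

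\begin{theorem}[Billerey--Menares {\cite[Thm.~1]{BM18}}]\label{main}
Let $\rho=\nu_1\oplus\nu_2$ be an odd sum of two characters, of Serre type $(N,k,\eps)$ with $l>k+1$. Then $\rho\simeq\eps_1\oplus\eps_2\chi_l^{k-1}$ with $\eps_1$ and $\eps_2$ unramified at $l$. If $\eta=\eps_1^{-1}\eps_2$, then $\rho$ is strongly modular exactly when
\[
B_{k,\eta}=0\quad\text{or}\quad\eta(p)p^k=1\text{ for some prime }p\mid N.
\]
\end{theorem}

The case $(N,k)=(1,2)$ is immediate. In all other cases we prove the following more general statement, which takes no extra work.

\begin{theorem}\label{main2}
Let $\rho$ be as in Theorem~\ref{main}, with $(N,k)\ne(1,2)$, and let $M\ge1$ be any integer prime to $l$. Then $\rho$ arises from a cuspidal eigenform of type $(NM,k,\eps)$ exactly when
\begin{equation}\label{eq:criterion}
B_{k,\eta}=0\quad\text{or}\quad\eta(p)p^k=1\text{ for some prime }p\mid NM.
\end{equation}
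\end{theorem}

If $\rho$ is not strongly modular and $M$ is a prime not dividing $Nl$, condition \eqref{eq:criterion} reads $\eta(M)M^k=1$. This recovers \cite[Thm.~2]{BM18}, apart from the case $(N,k)=(1,2)$, which is quoted there from Mazur \cite[Prop.~5.12]{Maz77} and which we do not reprove.

Like Billerey and Menares, we attach to $\rho$ an Eisenstein series $E$, here of level $R=NM$. Its constant terms are multiples of a normalized $L$-value $\Lambda$, and \eqref{eq:criterion} says that $\Lambda$ vanishes in $\Fbar$. The difficulty is to deduce this vanishing from the existence of a cusp form $f$ giving rise to $\rho$, because the definition says nothing about the eigenvalues of $f$ at the primes dividing the level. In \cite{BM18} these eigenvalues are determined by lifting $f$ to a newform, identifying the local components of its automorphic representation, and applying Carayol's local-global compatibility theorem \cite{Car86}.

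We avoid these eigenvalues altogether. From both $q$-expansions we keep only the terms $q^n$ with $n\equiv1\pmod R$. What remains of $f$ is still a cusp form, while what remains of $E$ has constant term $\Lambda/R$ at the cusp $0$. Katz's theorem on the operator $q\frac{d}{dq}$ shows that the two agree in characteristic $l$, and so $\Lambda$ vanishes there.

The second simplification is in the computation of constant terms. We read them from the $q$-expansion at infinity, letting $q$ tend to a root of unity. The limit is dominated by $\sum m^{-k}$, so weight $2$ is no different from the other weights, and the estimates for non-holomorphic series in \cite[\S1.5]{BM18} are not needed. We also dispense with Carlitz's theorem on Bernoulli numbers. The results we quote are the modularity of the classical Eisenstein series, the formula for $L(k,\psi)$, and three general facts on modular forms modulo $l$. Each of these is also an ingredient of the original proof.

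Several of our tools come from earlier work. The proof that \eqref{eq:criterion} is sufficient follows the plan of \cite{BM16,BM18}; for squarefree levels, Fretwell and Roberts \cite{FR23} carry it out with the same series $E$. Katz's theorem is used as in \cite{BD14,BM16,BM18}. Selecting Fourier coefficients by averaging translates is the classical method of twisting \cite[Prop.~3.64]{Shi71}, and forms are modified at bad primes before being compared in, for instance, \cite{BD14,Pea20}. That the growth of a form near a cusp reveals its constant term goes back at least to Hecke. The formula for the constant terms of $E$ itself is known (\cite[\S1.4]{BM18}; see also \cite{DK20}). Finally, Lang, Pollack and Wake \cite{LPW26} have recently produced Eisenstein congruences without computing constant terms. Their method needs a prime $p\equiv\pm1\pmod l$ in the level, which Theorem~\ref{main} does not provide.

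Section~\ref{s:eis} contains the computations in characteristic zero, Section~\ref{s:modl} states the three facts just mentioned, and Section~\ref{s:proofs} proves the theorems.

\section{Bernoulli numbers and constant terms}\label{s:eis}

The aim of this section is to express in terms of one number $\Lambda$ both condition \eqref{eq:criterion} (Lemma~\ref{lem:Lambda}) and the constant terms of two modular forms (Proposition~\ref{prop:cst}).

\subsection{Notation}\label{ss:notation}
Put $\e(x)=e^{2\pi ix}$ and $q=\e(z)$. Choose a place $w$ of $\Qbar\subset\C$ above $l$, with valuation ring $\Zw$, and identify its residue field with $\Fbar$. A Dirichlet character with values in $\Fbar$ has a unique lift of order prime to $l$. This \emph{multiplicative lift} has the same conductor and the same parity.

For a primitive complex character $\phi$ of conductor $\cond{}$, the Gauss sum $W(\phi)$ satisfies
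\begin{equation}\label{eq:gauss}
\sum_{d\bmod\cond{}}\phi(d)\e(ad/\cond{})=\overline\phi(a)W(\phi)\qquad(a\in\Z)
\end{equation}
and $W(\phi)W(\overline\phi)=\pm\cond{}$. In particular, it is a unit of $\Zw$ if $l\nmid\cond{}$.

Throughout this section, $k$ is an integer with $2\le k<l-1$, and $\eps_1,\eps_2$ are primitive characters with values in $\Fbar$, of conductors $\cond1,\cond2$ prime to $l$, such that $\eps_1(-1)\eps_2(-1)=(-1)^k$. We fix $M\ge1$ prime to $l$, set
\[
N=\cond1\cond2,\qquad R=NM,\qquad \kappa=\frac{(k-1)!}{(2\pi i)^k},
\]
and assume $(N,k)\ne(1,2)$. Let $\eta$ be the primitive character attached to $\eps_1^{-1}\eps_2$ and let $\cond0\mid N$ be its conductor. The multiplicative lifts of $\eps_1,\eps_2,\eta$ are denoted by $\chi_1,\chi_2,\psi$. Lastly, $\chi_1^*$ is the character modulo $\cond1M$ induced by $\chi_1$, and $\chi=\chi_1^*\chi_2$, a character modulo $R$.

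\subsection{Bernoulli numbers modulo $l$}\label{ss:bernoulli}
The numbers $B_{n,\psi}$ are given by
\[
\sum_{n\ge0}B_{n,\psi}\frac{t^n}{n!}
=\Big(\frac{e^{\cond0t}-1}{t}\Big)^{-1}\sum_{a=1}^{\cond0}\psi(a)e^{at}.
\]
Since $l\nmid(k+1)!$, the series $e^{at}$ and $(e^{\cond0t}-1)/t$ are $l$-integral up to degree $k$, and the constant term $\cond0$ of the latter is prime to $l$. Hence $B_{k,\psi}\in\Zw$. As in \cite{BM18}, we define $B_{k,\eta}$ to be its reduction. Now let
\[
\Lambda=\kappa\sum_{m\ge1}\frac{\chi_1^*(m)\overline{\chi_2}(m)}{m^k}.
\]

\begin{lemma}\label{lem:Lambda}
The number $\Lambda$ lies in $\Zw$, and $\Lambda\equiv0\pmod w$ if and only if \eqref{eq:criterion} holds.
\end{lemma}

\begin{proof}
The character $\chi_1^*\overline{\chi_2}$ modulo $R$ is induced by $\overline\psi$, and $\psi(-1)=(-1)^k$. The classical formula for $L(k,\overline\psi)$ \cite[Thm.~3.3.4]{Miy06} therefore gives
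\[
\Lambda=\kappa L(k,\overline\psi)\prod_{p\mid R}\Big(1-\frac{\overline\psi(p)}{p^k}\Big)
=\frac{(-1)^{k+1}W(\overline\psi)}{2k\,\cond0^k}\cdot B_{k,\psi}\cdot\prod_{p\mid R}\Big(1-\frac{\overline\psi(p)}{p^k}\Big).
\]
On the right, the first factor is a unit of $\Zw$ and the others lie in $\Zw$. The factor at $p$ reduces to zero exactly when $\eta(p)p^k=1$.
\end{proof}

\subsection{Two Eisenstein series}\label{ss:series}
We write $a_n(G)$ for the Fourier coefficients at infinity of a form $G$. Because $(N,k)\ne(1,2)$, there is a form $E_0\in M_k(N,\chi_1\chi_2)$ with $a_n(E_0)=\sum_{md=n}\chi_1(m)\chi_2(d)d^{k-1}$ for $n\ge1$ \cite[Thm.~4.7.1]{Miy06}. With $\mu$ the M\"obius function, the form
\[
E(z)=\sum_{t\mid M}\mu(t)\chi_1(t)E_0(tz)
=a_0(E)+\sum_{m,d\ge1}\chi_1^*(m)\chi_2(d)d^{k-1}q^{md}
\]
belongs to $M_k(R,\chi)$. Its Dirichlet series is $L(s,\chi_1^*)L(s-k+1,\chi_2)$. Thus $a_p(E)=\chi_1^*(p)+\chi_2(p)p^{k-1}$ and
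\begin{equation}\label{eq:euler}
\sum_{n\ge1}a_n(E)n^{-s}=\prod_p\big(1-a_p(E)p^{-s}+\chi(p)p^{k-1}p^{-2s}\big)^{-1}.
\end{equation}

For any $G\in M_k(\Gamma_1(R))$, define
\[
G^\flat(z)=\sum_{n\equiv1\bmod R}a_n(G)q^n=\frac1R\sum_{j\bmod R}\e(-j/R)\,G(z+j/R).
\]
For $x=j/R$ and $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_1(R^2)$, we have
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
\begin{pmatrix}1&-x\\0&1\end{pmatrix}
=\begin{pmatrix}a+cx&b+(d-a)x-cx^2\\c&d-cx\end{pmatrix}\in\Gamma_1(R).
\]
As rational translations permute $\Q\cup\{\infty\}$, it follows that $G^\flat\in M_k(\Gamma_1(R^2))$, and that $G^\flat$ is a cusp form whenever $G$ is. Our second series is $E^\flat$.

\subsection{Their constant terms}
Let $u$ and $v\ge1$ be coprime integers and choose $\gamma=\left(\begin{smallmatrix}u&\beta\\v&\delta\end{smallmatrix}\right)\in\SL_2(\Z)$. The constant term at $u/v$ of a modular form $G$ of weight $k$ is
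\[
\Upsilon(G,u/v)=\lim_{\mathrm{Im}(z)\to\infty}(vz+\delta)^{-k}G(\gamma z).
\]
These fractions represent all cusps of $\Gamma_1(R)$, the cusp $\infty$ being equivalent to $1/R$.

\begin{prop}\label{prop:cst}
In this notation:
\begin{enumerate}[\upshape(i)]
\item $\Upsilon(E^\flat,0)=\Lambda/R$;
\item $\Upsilon(E,u/v)=0$ if $\cond2\nmid v$, and otherwise
\[
\Upsilon(E,u/v)=\cond2^{k-1}W(\chi_2)\,\chi_1^*(v/\cond2)\,\overline{\chi_2}(u)\,\Lambda.
\]
\end{enumerate}
In particular, all the constant terms of $E$, including $a_0(E)$, lie in $\Lambda\Zw$.
\end{prop}

Both parts follow from the next lemma, in which $\Av_d$ denotes the mean value of a periodic function of $d\in\Z$.

\begin{lemma}\label{lem:riemann}
Let $G=a_0+\sum_{m,d\ge1}\phi(m,d)d^{k-1}q^{md}$ be a modular form of weight $k\ge2$, where $\phi$ is bounded, and periodic in $d$. Then
\[
\Upsilon(G,u/v)=\kappa\sum_{m\ge1}\Big(\frac vm\Big)^k\Av_d\big(\phi(m,d)\,\e(mdu/v)\big).
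\]
\end{lemma}

\begin{proof}
For $y>0$, define $z$ by $vz+\delta=i/(vy)$. Then $\gamma z=u/v+iy$, so $\Upsilon(G,u/v)$ is the limit as $y\to0^+$ of $(vy/i)^kG(u/v+iy)$. Put
\[
h(x)=x^{k-1}e^{-x},\quad b_m(d)=\phi(m,d)\,\e(mdu/v),\quad S_m(s)=s\sum_{d\ge1}b_m(d)h(ds).
\]
The $q$-expansion of $G$ gives
\[
\Big(\frac{vy}{i}\Big)^k\big(G(u/v+iy)-a_0\big)=\Big(\frac v{2\pi i}\Big)^k\sum_{m\ge1}\frac{S_m(2\pi my)}{m^k}.
\]
If $T$ is a period of $b_m$, then on each residue class modulo $T$ the Riemann sum $s\sum h(ds)$ tends to $T^{-1}\int_0^\infty h=(k-1)!/T$ as $s\to0^+$. Hence $S_m(s)\to(k-1)!\Av_d b_m(d)$. Moreover, $|b_m(d)h(x)|\le Ce^{-x/2}$ for some constant $C$, so that
\[
|S_m(s)|\le\frac{Cs}{e^{s/2}-1}\le2C\qquad\text{for all $m\ge1$ and $s>0$}.
\]
Since $\sum m^{-k}$ converges, we may pass to the limit term by term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cst}]
(i) For $E^\flat$, we take $\phi(m,d)=\chi_1^*(m)\chi_2(d)$ if $md\equiv1\pmod R$, and $\phi(m,d)=0$ otherwise. If $m$ is prime to $R$, only the class $d\equiv m^{-1}$ contributes, and so
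\[
\Av_d\phi(m,d)=\chi_1^*(m)\overline{\chi_2}(m)/R.
\]
For the other $m$, both sides are zero. Now apply Lemma~\ref{lem:riemann} with $u/v=0/1$.

(ii) Here $\phi(m,d)=\chi_1^*(m)\chi_2(d)$. For $x\in\Q$, let $A(x)=\Av_d\big(\chi_2(d)\e(xd)\big)$. The shift $d\mapsto d+\cond2$ shows that $A(x)=0$ unless $\cond2x\in\Z$, and in that case $A(x)=\overline{\chi_2}(\cond2x)W(\chi_2)/\cond2$ by \eqref{eq:gauss}. So $A(x)$ vanishes unless $x$ has exact denominator $\cond2$. For $x=mu/v$, this forces $\cond2\mid v$ and $m=tv/\cond2$ for an integer $t$. Lemma~\ref{lem:riemann} thus gives $0$ if $\cond2\nmid v$, and otherwise
\[
\Upsilon(E,u/v)=\kappa\sum_{t\ge1}\Big(\frac{\cond2}{t}\Big)^k\chi_1^*(tv/\cond2)\,\overline{\chi_2}(tu)\,\frac{W(\chi_2)}{\cond2},
\]
which is the stated value.
\end{proof}

\section{Modular forms modulo $l$}\label{s:modl}

We collect here the standard results to be used. Let $l\ge5$ and $k\ge2$, and let $D\ge1$ be prime to $l$. Call $G\in M_k(\Gamma_1(D))$ \emph{$w$-integral} if $a_n(G)\in\Zw$ for all $n\ge0$. A cusp form of type $(D,k,\eps)$ over $\Fbar$ is by definition the reduction of the $q$-expansion of a $w$-integral cusp form of level $D$ and weight $k$ whose character is the multiplicative lift of $\eps$. Every cuspidal eigenform can be scaled so that $a_1=1$. A cusp form $\sum a_nq^n$ with $a_1=1$ is an eigenform if and only if, formally,
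\begin{equation}\label{eq:hecke}
\sum_{n\ge1}a_nn^{-s}=\prod_p\big(1-a_pp^{-s}+\eps(p)p^{k-1}p^{-2s}\big)^{-1},
\end{equation}
where $\eps(p)=0$ for $p\mid D$. Its eigenvalues are then the $a_p$.

The following three facts concern holomorphic modular forms on $\Gamma_1(D)$ in the geometric sense of Katz.

\begin{enumerate}[(A)]
\item \emph{The $q$-expansion principle} (\cite[\S1.6]{Kat73}, \cite[\S12.3]{DI95}). A $w$-integral form $G$ is a Katz form over $\Zw$. Its reduction $\overline G$ is thus a Katz form over $\Fbar$, whose expansion at each cusp is the reduction of that of $G$. A Katz form over $\Fbar$ is determined by its expansion at infinity.
\item \emph{Injectivity of $q\frac d{dq}$} (\cite[\S II, Cor.~3]{Kat77}). If $k<l-1$, a Katz form of weight $k$ over $\Fbar$ with $a_n=0$ for all $n$ prime to $l$ is zero.
\item \emph{Lifting of cusp forms} (Carayol's lemma, \cite[Prop.~1.10]{Edi97}). A Katz form over $\Fbar$ of weight $k$ and character $\eps$ which vanishes at all cusps is a cusp form of type $(D,k,\eps)$ in the above sense.
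\end{enumerate}

\section{Proofs of the theorems}\label{s:proofs}

\subsection{Reduction of Theorem~\ref{main} to Theorem~\ref{main2}}
Write $\nu_i=\eps_i\chi_l^{r_i}$ with $\eps_i$ unramified at $l$, numbering the characters so that $0\le r_1\le r_2\le l-2$. By \cite[(2.3.2)]{Ser87}, the weight $k$ equals $l$ if $r_1=r_2=0$, and $1+lr_1+r_2$ otherwise. The inequality $k<l-1$ leaves only $r_1=0$ and $r_2=k-1$, which is the required decomposition. It follows that $N=\cond1\cond2$ and $\eps=\eps_1\eps_2$, and oddness means that $\eps(-1)=(-1)^k$.

If $(N,k)=(1,2)$, both sides of the equivalence in Theorem~\ref{main} are false, as $S_2(\SL_2(\Z))=0$ and $B_{2,\eta}=1/6$. Otherwise the equivalence is the case $M=1$ of Theorem~\ref{main2}.

\subsection{Proof of Theorem~\ref{main2}}
By the previous paragraph, we are in the setting of Section~\ref{s:eis}. In view of Lemma~\ref{lem:Lambda}, we must show that $\rho$ arises from a cuspidal eigenform of type $(R,k,\eps)$ if and only if $\Lambda\equiv0\pmod w$. That lemma and Proposition~\ref{prop:cst} also show that $E$ is $w$-integral. For every prime $p\nmid Rl$, we have
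\begin{equation}\label{eq:trace}
a_p(\overline E)=\eps_1(p)+\eps_2(p)p^{k-1}=\operatorname{tr}\rho(\Frob_p).
\end{equation}

Suppose that $\rho$ arises from a cuspidal eigenform $f$ of type $(R,k,\eps)$, scaled so that $a_1(f)=1$. Let $F$ be any $w$-integral cusp form of level $R$ and weight $k$ reducing to $f$. By \eqref{eq:trace} and the Euler products \eqref{eq:euler} and \eqref{eq:hecke},
\[
a_n(E)\equiv a_n(F)\pmod w\qquad\text{for all $n$ prime to $Rl$.}
\]
An integer $n\equiv1\pmod R$ is prime to $R$. Hence the $w$-integral form
\[
H=E^\flat-F^\flat\in M_k(\Gamma_1(R^2))
\]
satisfies $a_n(H)\equiv0\pmod w$ for all $n$ prime to $l$. By (B) we get $\overline H=0$, and by (A) every constant term of $H$ vanishes modulo $w$. Since $F^\flat$ is a cusp form, Proposition~\ref{prop:cst}(i) yields
\[
\Lambda=R\,\Upsilon(E^\flat,0)=R\,\Upsilon(H,0)\equiv0\pmod w.
\]

Conversely, suppose that $\Lambda\equiv0\pmod w$. By Proposition~\ref{prop:cst}(ii) and (A), the form $\overline E$ vanishes at every cusp, so by (C) it is a cusp form of type $(R,k,\eps)$. Reducing \eqref{eq:euler} gives \eqref{eq:hecke}, so it is an eigenform. Finally, \eqref{eq:trace} and the equality $\det\rho=\eps\chi_l^{k-1}$ show that $\rho$ arises from $\overline E$. This proves Theorem~\ref{main2}, and with it Theorem~\ref{main}. \qed

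\end{document}
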